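# Sharp high-frequency coercivity of the non-local optimised Schwarz method with cross points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Claeys proved that the skeleton operator $I-\Pi S$ of his optimised Schwarz method is coercive. The best known bound for the coercivity constant is $\alpha\ge c\beta^2$, where $\beta$ is the inf-sup constant of the Helmholtz problem. We improve this by a power of the wavenumber $k$. For curvilinear polyhedral partitions of scale $H$, with cross points and with piecewise Lipschitz coefficients that may jump across interfaces, we prove $\alpha\ge c\,(kH)^{2/3}\beta^2$. The constant is independent of the number of subdomains, trapping is allowed, and the exponent $2/3$ is optimal. We also obtain the gain $k$ in several piecewise constant settings, and a power gain for every Lipschitz partition when the coefficients are Lipschitz across the interfaces.

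## 1. Setting and results

### 1.1 The operator

We use the setting of [1]. Let $d\in\{2,3\}$. Partition $\mathbb R^d$ into Lipschitz domains $\Omega_0,\dots,\Omega_J$, where $J\ge1$ and only $\Omega_0$ is unbounded. The skeleton is $\Gamma=\bigcup_j\partial\Omega_j$. We consider
$$-\operatorname{div}(\mu\nabla u)-\kappa^2u=f$$
with the outgoing radiation condition at wavenumber $k\ge1$. The coefficient $\mu$ is Lipschitz in each $\Omega_j$, and
$$A^{-1}\le\mu\le A,\qquad |\kappa|\le Ak,\qquad \operatorname{Im}\kappa^2\ge0 .$$
Fix a ball $B$ of radius $R$ such that the concentric ball of radius $R-1$ contains $\Gamma$ and the supports of $\mu-1$ and $\kappa-k$.

Write $\|v\|_O$ for the $L^2(O)$ norm, and omit $O$ when $O=\mathbb R^d$. Taking gradients subdomain by subdomain, set
$$\|v\|_{k,O}^2=\|\nabla v\|_O^2+k^2\|v\|_O^2,\qquad a(u,v)=\sum_j\int_{\Omega_j}\mu\nabla u\cdot\nabla v-\kappa^2uv .$$
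This corresponds to $\gamma=1/k$ in [1].

As in [1], we take the scattering problem to be well posed. For $F\in H^1(B)'$, let $\mathcal RF\in H^1_{\rm loc}(\mathbb R^d)$ be the outgoing solution of $a(u,\varphi)=F(\varphi)$ for all compactly supported $\varphi\in H^1(\mathbb R^d)$. Using the norm $\|\cdot\|_{k,B}$, put
$$\beta^{-1}=\|\mathcal R\|_{H^1(B)'\to H^1(B)} .$$
Thus $\beta$ is the inf-sup constant of the usual variational formulation on $B$ with the exact radiation condition. That formulation is complex symmetric, so $F'(\mathcal RF)=F(\mathcal RF')$.

Let $\mathbb H_D=\prod_jH^{1/2}(\partial\Omega_j)$, normed by the $\|\cdot\|_k$-minimal lifting. Let $\mathbb H_N$ be its dual under the bilinear pairing $\langle\cdot,\cdot\rangle$. Let $\mathbb X_D\subset\mathbb H_D$ consist of the traces of functions in $H^1(\mathbb R^d)$, and let $\mathbb X_N\subset\mathbb H_N$ be its annihilator.

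A *broken solution* is an outgoing function that solves the homogeneous equation in each $\Omega_j$. Denote its Dirichlet and conormal traces by $u_D$ and $u_N$. Fix $\omega>0$. We use these facts from [1, §§3–6].

- The subdomain Dirichlet-to-Neumann map $T:\mathbb H_D\to\mathbb H_N$ of $-\Delta+k^2$ is unitary, and $(p,Tv)=\langle p,\bar v\rangle$.
- The sum $\mathbb H_N=\mathbb X_N\oplus T\mathbb X_D$ is orthogonal. The exchange operator $\Pi$ equals $I$ on the first summand and $-I$ on the second.
- Each $p\in\mathbb H_N$ equals $u_N-i\omega Tu_D$ for a unique broken solution $u$. The scattering operator $Sp=u_N+i\omega Tu_D$ has norm at most $1$.

We study
$$\alpha=\inf_{\|p\|=1}\operatorname{Re}\big((I-\Pi S)p,p\big),\qquad \sigma=\inf_{\|p\|=1}\|(I-\Pi S)p\| .$$

### 1.2 Previous results

The main theorem of [1] states that $\alpha>0$. Claeys and Parolin [2] and Claeys [3] obtained quantitative bounds for finite element discretisations; see also Pechstein [6]. Claeys [4] obtained such bounds at the continuous level in bounded domains. The best bounds I know of, restated in 2026 in [5, §4], have the form
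$$\sigma\ge c\beta,\qquad \alpha\ge\sigma^2/2\ge c\beta^2. \tag{1}$$
In non-trapping media, where $\beta\asymp k^{-1}$, they give $\alpha\ge ck^{-2}$. The paper [5] also proves superlinear convergence of GMRES, with constants that depend on $\sigma$.

### 1.3 New results

All additional hypotheses concern only the neighbourhood $U=\{\operatorname{dist}(x,\Gamma)<H\}$, where $0<H\le1$. Throughout, we assume that there is a real function $n$ on $\mathbb R^d$ with
$$|n|\le A,\qquad |\kappa^2-k^2n|\le Ak/H\quad\text{on }U. \tag{2}$$
The basic example is $\kappa^2=k^2n$.

Call $\Gamma$ **$H$-regular** if there is a finite set $\mathcal H$ of linear hyperplanes with the following property. For each $x\in\Gamma$, there is a $C^{1,1}$ diffeomorphism $\Theta$ of $B(x,H)$ onto an open set such that
$$|D\Theta|,\ |(D\Theta)^{-1}|\le A,\qquad \operatorname{Lip}(D\Theta)\le A/H,\qquad \Theta(\Gamma\cap B(x,H))\subset\textstyle\bigcup\mathcal H .$$

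Every polyhedral skeleton is $H$-regular for small $H$. Indeed, the face hyperplanes meeting $B(x,H)$ then have a common point, which we translate to the origin. Images of polyhedral skeletons under $C^{1,1}$ diffeomorphisms are also covered. Cartesian grids of spacing at least $2H$ are $H$-regular with $\mathcal H$ the coordinate hyperplanes.

**Theorem 1.** Suppose that $\Gamma$ is $H$-regular and that $\mu,n$ are locally Lipschitz on $U\setminus\Gamma$, with $|\nabla\mu|+|\nabla n|\le A/H$ there. Then
$$\sigma\ge c\,(kH)^{1/3}\beta,\qquad \alpha\ge c\,(kH)^{2/3}\beta^2,$$
where $c>0$ depends only on $d,A,R,\omega,\mathcal H$.

No sign or smallness condition is imposed on the jumps of $\mu$ and $n$.

**Theorem 2.** Fix the partition and $H$, and suppose $n\ge A^{-1}$ on $U$. Then
$$\sigma\ge ck^\theta\beta,\qquad \alpha\ge ck^{2\theta}\beta^2,$$
with $c>0$ independent of $k$, in each of the following cases.

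| | Partition | $\mu$ and $n$ | $\theta$ |
|---|---|---|---|
| (a) | polyhedral | constant on $U$ | $1/2$ |
| (b) | polygonal, $d=2$ | constant on each $U\cap\Omega_j$ | $1/2$ |
| (c) | any Lipschitz | constant on $U$ | $1/2$ if $d=2$; any $\theta\in(0,1/3)$ if $d=3$ |
| (d) | any Lipschitz | $A/H$-Lipschitz on $U$ | half the values in (c) |

**Theorem 3 (optimality).** Fix any polyhedral partition, take $\mu=1$, and let $k\to\infty$.

1. There is a Lipschitz function $n$, independent of $k$, such that for $\kappa^2=k^2n$,
$$\beta\asymp k^{-1},\qquad \sigma\asymp k^{-2/3},\qquad \alpha\asymp k^{-4/3}.$$
2. For $\kappa=k$,
$$\beta\asymp k^{-1},\qquad \sigma\asymp k^{-1/2},\qquad ck^{-1}\le\alpha\le Ck^{-1}\log k .$$

The Richardson iteration of [1] with relaxation parameter $1/2$ has error operator $(I+\Pi S)/2$. Since $\|\Pi S\|\le1$, its squared norm is at most $1-\alpha/2$. For a fixed partition and a non-trapping medium, the guaranteed number of iterations per digit therefore drops from $O(k^2)$ to $O(k^{4/3})$ under Theorem 1, and to $O(k)$ when $\theta=1/2$.

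These results need more regularity near $\Gamma$ than (1) does. In particular, for coefficients that jump across merely Lipschitz interfaces, we only recover (1).

**Method and credit.** We show that $\sigma^{-1}$ is controlled by the resolvent restricted to a layer of width $1/k$ around $\Gamma$. We then show that waves cannot concentrate in this layer, even at cross points.

The exponent $1/3$ corresponds to Tataru's trace estimate on smooth boundaries [9]. The exponent $1/2$ corresponds to known bounds for free-space layer potentials [10]. Christianson and Toth [11] proved non-concentration at corners for planar Neumann eigenfunctions. Our main tool is a Rellich–Morawetz multiplier tangent to all interfaces at once. Its construction is inspired by the vector fields of Graf and Yafaev in $N$-body scattering [12, 13].

## 2. Reduction to a thin layer

For a broken solution $u$ with $p=u_N-i\omega Tu_D$, define
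$$\mathfrak d^2=\operatorname{dist}(u_N,\mathbb X_N)^2+\omega^2\operatorname{dist}(u_D,\mathbb X_D)^2,\qquad \Phi=-\operatorname{Im}\langle u_N,\bar u_D\rangle .$$
Expanding squares gives $\|p\|^2-\|Sp\|^2=4\omega\Phi$, so $\Phi\ge0$. It also gives
$$\|p\|^2=\|u_N\|^2+\omega^2\|u_D\|^2+2\omega\Phi. \tag{3}$$
The two terms in $(I-\Pi S)p=(I-\Pi)u_N-i\omega(I+\Pi)Tu_D$ are orthogonal. Moreover,
$$2\operatorname{Re}\big((I-\Pi S)p,p\big)=\|(I-\Pi S)p\|^2+\|p\|^2-\|Sp\|^2 .$$
Hence
$$\|(I-\Pi S)p\|=2\mathfrak d,\qquad \operatorname{Re}\big((I-\Pi S)p,p\big)=2\mathfrak d^2+2\omega\Phi. \tag{4}$$
This recovers the known inequality $\alpha\ge\sigma^2/2$. It thus suffices to prove the lower bounds for $\sigma$.

The minimal lifting of an element of $\mathbb X_D$ lies in $H^1(\mathbb R^d)$. By duality,
$$\operatorname{dist}(u_N,\mathbb X_N)=\sup\big\{|\langle u_N,\varphi_D\rangle|:\ \varphi\in H^1(\mathbb R^d),\ \|\varphi\|_k\le1\big\}. \tag{5}$$

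Let $N=\{\operatorname{dist}(x,\Gamma)<1/k\}$ and $N_2=\{\operatorname{dist}(x,\Gamma)<2/k\}$. Call $F\in H^1(B)'$ *admissible* if $|F(\varphi)|\le\|\varphi\|_{k,N}$ for all $\varphi$. Set
$$K=\sup_{F\text{ admissible}}\|\mathcal RF\|_{k,N}.$$

**Lemma 4.** We have $\sigma^{-1}\le C(1+K)$, with $C$ depending only on $A$ and $\omega$.

*Proof.* Let $\eta=\max(0,1-k\operatorname{dist}(\cdot,\Gamma))$. For every subdomain-wise $H^1$ function $w$, the product rule and Green's formula give
$$\|\eta w\|_k\le\sqrt3\,\|w\|_{k,N},\qquad \langle u_N,w_D\rangle=a(u,\eta w).$$
Therefore $\|p\|\le\|u_N\|+\omega\|u_D\|\le C\|u\|_{k,N}$.

Let $\psi$ be $\eta$ times the minimal lifting of the component of $u_D$ orthogonal to $\mathbb X_D$. Then $\|\psi\|_k\le C\mathfrak d$ and $u-\psi\in H^1_{\rm loc}(\mathbb R^d)$. Moreover $u-\psi=\mathcal RF$, where
$$F(\varphi)=\langle u_N,\varphi_D\rangle-a(\psi,\varphi).$$
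Applying (5) to $\eta\varphi$ gives $|F(\varphi)|\le C\mathfrak d\|\varphi\|_{k,N}$. Thus $\|p\|\le C(1+K)\mathfrak d$, and (4) concludes the proof. ∎

We always have
$$\beta\le C/k. \tag{6}$$
To see this, take $u=e^{ikx_1}b$, where $b$ is a fixed bump function supported in the outer shell of $B$. Then $\|u\|_{k,B}\ge ck$, whereas $(\Delta+k^2)u$ has norm $O(1)$ in $H^1(B)'$.

Since $K\le\beta^{-1}$, Lemma 4 already proves (1) in our setting. This settles Theorems 1 and 2 when $kH<2$. From now on, $kH\ge2$.

## 3. Non-concentration implies a power gain

Let $P=-\operatorname{div}(\mu\nabla\cdot)-k^2n$, the self-adjoint operator on $L^2(\mathbb R^d)$ with form domain $H^1(\mathbb R^d)$. For $u\in\operatorname{dom}P$ and $0<\varepsilon\le1$, put
$$[u]_\varepsilon^2=\|u\|^2+(\varepsilon k^2)^{-2}\|Pu\|^2 .$$
Testing $Pu$ against $\bar u$ gives $\|u\|_k\le Ck[u]_\varepsilon$. The estimate we need is
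$$\|u\|_{N_2}^2\le C\varepsilon^\theta[u]_\varepsilon^2\qquad\text{for all }u\in\operatorname{dom}P,\quad (kH)^{-1}\le\varepsilon\le1. \tag{NC}$$
It is trivial when $\varepsilon$ is bounded below, so in proving it we may assume that $\varepsilon$ is small.

**Proposition 5.** If (NC) holds for some $\theta\in(0,1)$, then $\sigma\ge c\,(kH)^\theta\beta$.

*Proof.* Test $Pu$ against $\chi^2\bar u$, where $\chi=1$ on $N$, $\chi=0$ outside $N_2$, and $|\nabla\chi|\le k$. With (NC), this gives
$$\|u\|_{k,N}^2\le Ck^2\|u\|_{N_2}^2+Ck^{-2}\|Pu\|^2\le Ck^2\varepsilon^\theta[u]_\varepsilon^2. \tag{7}$$

*Step 1: a damped problem.* Let $\varepsilon_j=2^j/(kH)$ for $0\le j\le m$, where $1/2<\varepsilon_m\le1$. Let $E_0$, $E_j$ (for $1\le j\le m$) and $E_\infty$ be the spectral projections of $|P|/k^2$ onto $[0,\varepsilon_0]$, $(\varepsilon_{j-1},\varepsilon_j]$ and $(\varepsilon_m,\infty)$. They extend to $H^{-1}(\mathbb R^d)$ by duality. By (7),
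$$\|E_j\varphi\|_{k,N}\le Ck\varepsilon_j^{\theta/2}\|\varphi\|\qquad(0\le j\le m).$$
For admissible $F$, duality gives $\|E_jF\|\le Ck\varepsilon_j^{\theta/2}$.

Put $w=(P-i\varepsilon_0k^2)^{-1}F$. Then $\|E_jw\|\le Ck^{-1}\varepsilon_j^{\theta/2-1}$, and hence
$$\|E_jw\|_k\le C\varepsilon_j^{\theta/2-1},\qquad \|E_jw\|_{k,N}\le C\varepsilon_j^{\theta-1}.$$
Also $\|E_\infty w\|_k\le C$. Indeed, $\|\cdot\|_k^2$ is equivalent to the form of $P+(A+1)k^2$, and $|\lambda+(A+1)k^2|\le C|\lambda|$ when $|\lambda|>k^2/2$. Summing the geometric series yields
$$\|w\|_k\le C\varepsilon_0^{\theta/2-1},\qquad \|w\|_{k,N}\le C\varepsilon_0^{\theta-1}.$$

*Step 2: the true problem.* Now take a cutoff $\chi$ supported in $U$, equal to $1$ within distance $H/2$ of $\Gamma$, with $|\nabla\chi|\le C/H$. Since $F(\chi\varphi)=F(\varphi)$, we have $\chi w=\mathcal R(F+r)$, where
$$r(\varphi)=\int\mu\nabla\chi\cdot(w\nabla\varphi-\varphi\nabla w)+\int(k^2n+i\varepsilon_0k^2-\kappa^2)\chi w\varphi .$$
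By (2), $\|r\|_{H^1(B)'}\le C\varepsilon_0\|w\|_k\le C\varepsilon_0^{\theta/2}$. By (6), $\varepsilon_0^{-1}\le k\le C/\beta$. Therefore
$$\|\mathcal RF\|_{k,B}\le C\varepsilon_0^{\theta/2}/\beta\qquad\text{for every admissible }F.$$

For a second admissible functional $F'$, symmetry now gives
$$|F'(\mathcal RF)|=|F'(\chi w)-r(\mathcal RF')|\le C\varepsilon_0^{\theta-1}+C\varepsilon_0^\theta/\beta\le C\varepsilon_0^\theta/\beta .$$
Taking suprema yields $K\le C\varepsilon_0^\theta/\beta$. The right side is bounded below by (6), so Lemma 4 finishes the proof. ∎

## 4. A multiplier adapted to cross points

Fix a finite set $\mathcal H$ of linear hyperplanes. A *flat* is the intersection of a nonempty subfamily of $\mathcal H$. Let $g$ range over a compact convex set of positive definite matrices, and let $\delta>0$. Constants in this section are independent of $g$ and $\delta$.

For a flat $L$, let $\pi_L$ be the $g$-orthogonal projection with kernel $L$. Using the metric $g\oplus1$ on $\mathbb R^d\times\mathbb R$, define
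$$z_L=(\pi_Lx,\delta),\qquad \rho_L=|z_L|,\qquad Q_L(\xi)=\partial_\xi^2\rho_L,\qquad Q_L^-=\sum_{M\subsetneq L}Q_M .$$
Here $\partial_\xi$ is the derivative in $x$ in the constant direction $\xi$, and the sum is over flats. Differentiation gives
$$Q_L(\xi)=\rho_L^{-1}\min_{s\in\mathbb R}|(\pi_L\xi,0)-sz_L|^2\ \ge\ \delta^2\rho_L^{-3}|\pi_L\xi|^2. \tag{8}$$

**Lemma 6.** For each flat $L$ there is a function $h$, smooth in $(x,g)$, such that $Y=g^{-1}\nabla h$ satisfies:

1. $Y$ is tangent to every hyperplane in $\mathcal H$;
2. $|Y|+|\partial_gY|\le C$ and $|\operatorname{div}Y|+|\partial_g\operatorname{div}Y|\le C/\delta$;
3. $\partial_\xi^2h\ge Q_L(\xi)-CQ_L^-(\xi)$;
4. $|\partial_\xi\operatorname{div}Y|^2\le C\delta^{-3}\big(Q_L(\xi)+Q_L^-(\xi)\big)$.

*Proof.* For $M\subsetneq L$, set $t_M=\log(\rho_M/\rho_L)\ge0$. Write $(\pi_M\xi,0)=sz_M+W$ with $W\perp z_M$. Then $s=\partial_\xi\log\rho_M$ and $|W|^2=\rho_MQ_M(\xi)$. Applying $\pi_L\oplus1$ gives $(\pi_L\xi,0)=sz_L+W'$ with $|W'|\le|W|$. In particular, $\partial_\xi\log\rho_L=s+(W',z_L)/\rho_L^2$. It follows that
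$$\rho_LQ_L(\xi)\le\rho_MQ_M(\xi),\qquad \rho_L^2|\partial_\xi t_M|^2\le\rho_MQ_M(\xi). \tag{9}$$

Suppose $\Sigma\in\mathcal H$ does not contain $L$, and put $M=L\cap\Sigma$. Both $|\pi_Lx|$ and $|\pi_Mx|$ are norms on $\Sigma/M$. So $t_M$ is bounded on $\Sigma$, uniformly in $g$ and $\delta$. Choose $t_0>0$ strictly above all these bounds. Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,t_0]$ and $\chi=1$ on $[t_0+1,\infty)$. Define
$$h=\rho_L\Psi,\qquad \Psi=\prod_{M\subsetneq L}\chi(t_M).$$

*Property 1.* If $\Sigma\not\supset L$, then $h$ vanishes near $\Sigma$. If $\Sigma\supset L$, then for $x\in\Sigma$ and $M\subset L$ we have $g^{-1}\nabla\rho_M=\pi_Mx/\rho_M\in\Sigma$. Since $h$ is a function of these $\rho_M$, the field $Y$ is tangent to $\Sigma$.

*Property 2.* The function $\rho_M^2-\delta^2$ is a positive definite quadratic form on $\mathbb R^d/M$ that depends smoothly on $g$. Thus $|\nabla_x^j\partial_g^l\rho_M|\le C_{jl}\rho_M^{1-j}$. Since $\rho_M\ge\rho_L$, the chain rule gives
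$$|\nabla_x^j\partial_g^lh|\le C_{jl}\rho_L^{1-j}. \tag{10}$$
Property 2 follows from $\rho_L\ge\delta$.

*Property 3.* Call $M\subsetneq L$ *active* at $x$ if $t_M(x)\le t_0+1$. In that case $\rho_M\asymp\rho_L$. Let primes denote $\partial_\xi$, and let subscripts on $\Psi$ denote derivatives in the variables $t_M$. We have
$$t_M''=\frac{Q_M}{\rho_M}-\frac{Q_L}{\rho_L}-2\frac{\rho_L'}{\rho_L}t_M'-(t_M')^2 .$$
The terms $\rho_L't_M'$ therefore cancel in $h''$, leaving
$$h''=\Psi Q_L+\sum_M\Psi_M\Big(\frac{\rho_L}{\rho_M}Q_M-Q_L-\rho_L(t_M')^2\Big)+\rho_L\sum_{M,\tilde M}\Psi_{M\tilde M}\,t_M't_{\tilde M}' .$$
Only active flats contribute to the sums. If none is active, then $h''=Q_L$. Otherwise (9) gives $|h''|+Q_L\le CQ_L^-$. Property 3 holds in both cases.

*Property 4.* Near $x$, the function $h$ depends only on $\rho_L$ and the active $\rho_M$. It is therefore invariant under translations along the intersection of $L$ with all active flats. By (10),
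$$|\partial_\xi\operatorname{div}Y|\le C\rho_L^{-2}\Big(|\pi_L\xi|+\sum_{M\text{ active}}|\pi_M\xi|\Big).$$
By (8), the square of the right side is at most $C\rho_L^{-1}\delta^{-2}(Q_L+Q_L^-)$. Now use $\rho_L\ge\delta$. ∎

For complex $\xi$, set $Q_L(\xi)=Q_L(\operatorname{Re}\xi)+Q_L(\operatorname{Im}\xi)$.

**Lemma 7.** Let $O\subset\mathbb R^d$ be open. Assume the following, with uniform bounds.

- $G$ is a bounded, uniformly positive definite, real symmetric matrix field, locally Lipschitz in $O$ with bounded gradient.
- $m\ge c>0$ and $V$ are bounded real functions, locally Lipschitz in $O\setminus\bigcup\mathcal H$ with bounded gradients.
- $\zeta:O\to[0,1]$ is Lipschitz and compactly supported.

Let $u\in H^1(O)$ satisfy $-\operatorname{div}(mG\nabla u)-k^2Vu=f\in L^2(O)$. Then for every $\delta\ge1/k$ and every flat $L$,
$$I_L:=\int\zeta^2Q_L(G\nabla u)\le C\mathcal B,\qquad \mathcal B:=\|u\|_{k,O}^2+\|f\|_O\|u\|_{k,O}+\delta^{-3}\|u\|_O^2 .$$
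Here $Q_L$ is evaluated at $x$ with $g=G(x)^{-1}$.

*Proof.* Put $e=mG\nabla u\cdot\nabla\bar u-k^2V|u|^2$ and $q(u)=\int_Oe$.

*Step 1: a Rellich identity.* Let $Z$ be a smooth real vector field, compactly supported in $O$ and tangent to every hyperplane in $\mathcal H$. We claim that
$$\int\Big(2m\operatorname{Re}\big(DZ\,G\nabla u\cdot\nabla\bar u\big)-e\operatorname{div}Z-\partial_Z(mG)\nabla u\cdot\nabla\bar u+k^2(\partial_ZV)|u|^2\Big)=2\operatorname{Re}\int f\,\partial_Z\bar u. \tag{11}$$
Since $u$ can be singular at cross points, we prove this using only $u\in H^1$.

The flow $\phi_t$ of $Z$ preserves each component of $O\setminus\bigcup\mathcal H$. Change variables by $\phi_t$ and apply dominated convergence. This shows that $t\mapsto q(u\circ\phi_t)$ is differentiable at $0$, with derivative equal to the left side of (11).

With $v_t=u\circ\phi_t-u$, the equation gives
$$q(u\circ\phi_t)-q(u)=2\operatorname{Re}\int f\bar v_t+\int mG\nabla v_t\cdot\nabla\bar v_t-k^2\int V|v_t|^2 .$$
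Since $v_t/t\to\partial_Zu$ in $L^2$, the quantity $t^{-1}\int mG\nabla v_t\cdot\nabla\bar v_t$ has a two-sided limit at $0$. It is nonnegative for $t>0$ and nonpositive for $t<0$, so the limit is zero. This proves (11).

*Step 2: the multiplier.* With $Y$ from Lemma 6, set
$$Z=\zeta^2\,Y|_{g=G(x)^{-1}},\qquad w=\zeta^2\,(\operatorname{div}Y)|_{g=G(x)^{-1}} .$$
Derivatives of $Y$ are always taken with $g$ fixed. Identity (11) holds for this Lipschitz field $Z$. Indeed, mollifying $\zeta$ and $G^{-1}$ preserves tangency, and the resulting gradients converge boundedly almost everywhere.

Property 2 and $\delta\ge1/k$ give
$$|Z|\le C,\qquad |w|\le Ck,\qquad DZ=\zeta^2DY+O(1),\qquad \nabla w=\zeta^2\nabla\operatorname{div}Y+O(k).$$
In particular, $\operatorname{div}Z-w=O(1)$.

Put $\xi=G\nabla u$. Testing the equation against $w\bar u$ gives
$$\int\big(we+m\operatorname{Re}(\bar u\,\xi\cdot\nabla w)\big)=\operatorname{Re}\int fw\bar u .$$
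Add this to (11), and use $DY\xi\cdot\nabla\bar u=\nabla^2h\,\xi\cdot\bar\xi$. We obtain
$$\int\zeta^2m\Big(2\,\nabla^2h\,\xi\cdot\bar\xi+\operatorname{Re}(\bar u\,\partial_\xi\operatorname{div}Y)\Big)\le C\mathcal B .$$
Write $I_L^-=\sum_{M\subsetneq L}I_M$. Properties 3 and 4 now give
$$I_L\le CI_L^-+C\delta^{-3/2}\|u\|_O\,(I_L+I_L^-)^{1/2}+C\mathcal B .$$
All these integrals are finite, because $Q_M(\xi)\le C|\xi|^2/\delta$. Young's inequality yields $I_L\le C(I_L^-+\mathcal B)$. Induction on $\dim L$ completes the proof. ∎

## 5. Proof of Theorem 1

By Proposition 5, it suffices to prove (NC) with $\theta=1/3$. That estimate is invariant under the scaling $x\mapsto x/H$, $k\mapsto kH$, so we assume $H=1$. Put
$$\delta=\varepsilon^{-1/3}/k\le1,\qquad s=2A/k .$$
As $\varepsilon\ge1/k$ may be assumed small, we may assume $s\le\delta$ and $k\ge16$.

Let $\{x_i\}$ be a maximal $1/8$-separated subset of $\Gamma$. The balls $B(x_i,1/4)$ cover $N_2$, and the balls $B(x_i,1)$ have bounded overlap.

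In the chart $y=\Theta(x)$ on $B(x_i,1)$, the equation $Pu=f$ has the form required by Lemma 7, with
$$G=D\Theta\,D\Theta^{\mathsf T},\qquad m=\mu/|\det D\Theta|,\qquad V=n/|\det D\Theta|,$$
and right side $f/|\det D\Theta|$. Choose $\zeta=1$ on $\Theta(B(x_i,1/4))$. The image of $N_2\cap B(x_i,1/4)$ lies within distance $s$ of $\bigcup\mathcal H$.

Fix $\Sigma=\{\nu\cdot y=0\}\in\mathcal H$, with $|\nu|=1$, and put $X=G\nu$. By (8) and Lemma 7 with $L=\Sigma$,
$$\int_{|\nu\cdot y|<2\delta}\zeta^2|X\cdot\nabla u|^2\le C\delta\mathcal B. \tag{12}$$

Let $b$ be the odd function that equals $t/s$ on $[0,s]$, decreases linearly to $0$ on $[s,2\delta]$, and vanishes beyond. Then $|b|\le1$ and $b'\ge-1/\delta$. Expand the identity
$$\int\operatorname{div}\big(\zeta^2\,b(\nu\cdot y)\,|u|^2X\big)=0 .$$
Using $\nu\cdot X\ge c$, estimate (12), and $\|u\|_O^2\le\delta^3\mathcal B$, we find
$$\frac1s\int_{|\nu\cdot y|<s}\zeta^2|u|^2\le C\delta^{-1}\|u\|_O^2+C\|u\|_O(\delta\mathcal B)^{1/2}\le C\delta^2\mathcal B .$$

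Sum over $\Sigma$ and over the charts. Since $\delta^{-3}=\varepsilon k^3\ge k^2$, the quantities $\mathcal B$ add up to at most $C\delta^{-3}[u]_\varepsilon^2$. Therefore
$$\|u\|_{N_2}^2\le C(s/\delta)[u]_\varepsilon^2\le C\varepsilon^{1/3}[u]_\varepsilon^2 .\qquad∎$$

## 6. Proof of Theorem 2

In each case we prove (NC) for small $\varepsilon$ and apply Proposition 5. Constants may now depend on the partition, $H$ and $\theta$.

### 6.1 One flat interface

Let $\mathcal L=-\partial_t\mu\partial_t-V$ on $\mathbb R$, where $\mu$ and $V$ take constant values $\mu_\pm\in[A^{-1},A]$ and $V_\pm\in\mathbb R$ on $\pm t>0$. For $E>0$, let $\mathcal G$ be the kernel of $(\mathcal L-iE)^{-1}$. Define $\lambda_\pm$ by $\mu_\pm\lambda_\pm^2=-V_\pm-iE$ and $\operatorname{Re}\lambda_\pm>0$. For $t\ge0$,
$$\mathcal G(t,t)=\frac1{2\mu_+\lambda_+}\Big(1+\frac{\mu_+\lambda_+-\mu_-\lambda_-}{\mu_+\lambda_++\mu_-\lambda_-}\,e^{-2\lambda_+t}\Big),$$
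and the case $t\le0$ is symmetric.

Both $\lambda_\pm$ lie in the fourth quadrant, so the inner fraction has modulus at most $1$. Hence
$$E\|\mathcal G(t,\cdot)\|^2=\operatorname{Im}\mathcal G(t,t)\le CE^{-1/2}.$$
By the Cauchy–Schwarz inequality, uniformly in $V_\pm$,
$$\sup|w|^2\le C\big(E^{1/2}\|w\|^2+E^{-3/2}\|\mathcal Lw\|^2\big)\qquad(w\in\operatorname{dom}\mathcal L). \tag{13}$$

Now let $s\ge1/k$, and let $\chi$ be a smooth cutoff with support $D$ and $|\nabla^j\chi|\le Cs^{-j}$ for $j\le2$. Suppose that, near $D$, the coefficients $\mu,n$ are constant on each side of $\{x_d=0\}$. If $\mu$ jumps, suppose also that $\partial_d\chi=0$ on this hyperplane. Then
$$P(\chi u)=\chi Pu-2\mu\nabla\chi\cdot\nabla u-\mu u\Delta\chi .$$
Take the Fourier transform of $\chi u$ in the tangential variables and apply (13) with $E=k/s$. This gives
$$\|\chi u\|^2_{\{|x_d|<2/k\}}\le C(ks)^{-1/2}k^{-2}\|u\|_{k,D}^2+C(ks)^{3/2}k^{-4}\|Pu\|_D^2. \tag{14}$$

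**Case (a).** Take a fixed $\chi\in C_c^\infty(U)$ equal to $1$ near $\Gamma$, and take $s=1/(\varepsilon k)\le1$. The right side of (14) is at most $C\varepsilon^{1/2}[u]_\varepsilon^2$. Sum over the finitely many hyperplanes containing the faces of $\Gamma$.

### 6.2 Case (b)

Write $\Gamma$ as a finite union of segments meeting only at their endpoints, which we call vertices. Put $s_0=\varepsilon^{-1/2}/k$ and $s_1=\varepsilon^{-1}/k$. We claim that the disc $D_s$ of radius $s\ge s_0$ about a vertex satisfies
$$k^{-2}\|u\|_{k,D_s}^2\le Cks\varepsilon\,[u]_\varepsilon^2. \tag{15}$$

If $s$ is bounded below, this follows from $k\varepsilon\ge1$. Otherwise, apply Lemma 7 on a small fixed disc about the vertex, taken as the origin. Let $\mathcal H$ consist of the coordinate axes and the lines containing the incident segments. Take $G=I$, $L=\{0\}$ and $\delta=s$. Since $s^{-3}\le\varepsilon k^3$, (8) gives
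$$\|\nabla u\|_{D_{2s}}^2\le Cs\varepsilon k^3[u]_\varepsilon^2 .$$
Next test $Pu$ against $\chi^2\bar u$, with $\chi$ a cutoff between $D_s$ and $D_{2s}$. Since $n\ge A^{-1}$ and $ks\ge1$,
$$k^2\|u\|_{D_s}^2\le C\|\nabla u\|_{D_{2s}}^2+Ck^{-2}\|Pu\|^2 .$$
These two bounds prove (15). In particular, the discs $D_{2s_0}$ contribute at most $C\varepsilon^{1/2}[u]_\varepsilon^2$ to $\|u\|_{N_2}^2$.

Cover the rest of $N_2$ by Whitney squares centred on the segments and aligned with them. A square whose centre is at distance $r\ge s_0$ from the vertex set has side $c_0s$, where $s=\min(r,s_1)$. For small $c_0$ and $\varepsilon$, the cover can be chosen so that:

- each doubled square meets only one segment and contains no vertex;
- the doubled squares have bounded overlap;
- each dyadic range of $s<s_1$ contains $O(1)$ squares.

Apply (14) to each square with a product cutoff, whose normal derivative vanishes on the segment. By bounded overlap, the squares with $s=s_1$ contribute at most $C\varepsilon^{1/2}[u]_\varepsilon^2$ in total. By (15), the others contribute at most
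$$C\sum_{s\le s_1,\ s\text{ dyadic}}\big((ks)^{1/2}\varepsilon+(ks)^{3/2}\varepsilon^2\big)[u]_\varepsilon^2\le C\varepsilon^{1/2}[u]_\varepsilon^2 .$$

### 6.3 Cases (c) and (d)

Let $\theta$ be as in (c). Suppose a set $X$ lies in a ball of radius $\varrho\ge1$ and satisfies $|X\cap B(x,t)|\le Ct^{d-1}$ for all $x$ and all $t\ge1$. Then
$$\|\widehat{\phi\,dS}\|_X^2\le C\varrho^{1-\theta}\|\phi\|^2_{L^2(\mathbb S^{d-1})}. \tag{16}$$

For $d=2$, this follows from $TT^*$, Schur's test and $|\widehat{dS}(x)|\le C(1+|x|)^{-1/2}$. For $d=3$, Du, Guth, Ou, Wang, Wilson and Zhang [7, Theorem 1.4 and Remark 1.10] proved that such sets satisfy
$$\|\widehat{\phi\,dS}\|_{L^3(X)}\le C_\eta\varrho^\eta\|\phi\|_{L^2(\mathbb S^2)}\qquad\text{for every }\eta>0.$$
Hölder's inequality and $|X|\le C\varrho^2$ then give (16).

We deduce that for $v\in H^2(\mathbb R^d)$,
$$\|v\|_X^2\le C\varrho^{-\theta}\big(\|v\|^2+\varrho^2\|(\Delta+1)v\|^2\big). \tag{17}$$
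Indeed, the frequencies outside $1/2\le|\xi|\le2$ contribute at most $C\|(\Delta+1)v\|$ to $\|v\|_X$. By polar coordinates and (16), the others contribute at most
$$C\varrho^{(1-\theta)/2}\int_{1/2}^2\|\hat v(t\,\cdot)\|_{L^2(\mathbb S^{d-1})}\,dt .$$
Now use the Cauchy–Schwarz inequality and $\int_{1/2}^2(1+\varrho^2(t^2-1)^2)^{-1}dt\le C/\varrho$.

Cover $N_2$ by balls $B(x_i,s)$, with $x_i\in\Gamma$ and $s=1/(4\varepsilon k)$, whose doubles $D_i\subset U$ have bounded overlap. Let $\chi_i$ be corresponding cutoffs, and put $k_i^2=k^2n(x_i)/\mu(x_i)\asymp k^2$. If $\Lambda$ is the Lipschitz constant of $n/\mu$ on $U$, then
$$\|(\Delta+k_i^2)(\chi_iu)\|\le C\big(\|Pu\|_{D_i}+s^{-1}\|u\|_{k,D_i}+\Lambda sk^2\|u\|_{D_i}\big).$$

The skeleton is covered by finitely many Lipschitz graphs. Thus $X=k_i\,(N_2\cap B(x_i,s))$ satisfies the hypothesis of (17) with $\varrho\asymp1/\varepsilon$. Rescaling and summing gives
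$$\|u\|_{N_2}^2\le C\varepsilon^\theta\big(1+\Lambda^2(\varepsilon^2k)^{-2}\big)[u]_\varepsilon^2 .$$
In case (c), $\Lambda=0$ and this is (NC). In case (d), apply it with $\sqrt\varepsilon$ in place of $\varepsilon$. Since $\varepsilon k\ge1$ and $[u]_{\sqrt\varepsilon}\le[u]_\varepsilon$, we obtain (NC) with exponent $\theta/2$. ∎

## 7. Proof of Theorem 3

We use the Morawetz bound of [8, Theorem 2.5 and Corollary 2.16] in the following form. Let $x_B$ be the centre of $B$. If $\mu=1$ and $\kappa^2=k^2n$, where $n$ is Lipschitz with $n\ge1/2$ and $n+(x-x_B)\cdot\nabla n\ge1/2$, then $\beta\ge c/k$.

Both media below satisfy these conditions, so (6) gives $\beta\asymp k^{-1}$. The lower bounds for $\sigma$ and $\alpha$ then follow from Theorems 1 and 2(a). It remains to prove the upper bounds.

Choose coordinates $(x',y)$ and a small cube $W$ centred at the origin such that $\Gamma_0:=\Gamma\cap W=\{y=0\}\cap W$. Suppose $u\in H^1_{\rm loc}(\mathbb R^d)$ is outgoing and satisfies $a(u,\varphi)=\int_{\Gamma_0}j\varphi$ for all test functions $\varphi$. Then $u$ is a broken solution with $u_D\in\mathbb X_D$.

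The trace inequality on a half-cube $W_+$ reads $k\|\varphi\|^2_{\Gamma_0}\le C\|\varphi\|_{k,W_+}^2$. With (3) and (5), it gives $\|p\|^2\ge ck\|u\|_{\Gamma_0}^2$ and $\mathfrak d^2\le C\|j\|_{\Gamma_0}^2/k$. By (4),
$$\sigma\le C\,\frac{\|j\|_{\Gamma_0}}{k\|u\|_{\Gamma_0}},\qquad \alpha\le C\,\frac{\|j\|_{\Gamma_0}^2+k\Phi}{k^2\|u\|_{\Gamma_0}^2}. \tag{18}$$

### 7.1 An Airy mode along the interface

Let $n=1-a_0|y|\chi_0$. Here $\chi_0$ is a smooth cutoff equal to $1$ on $W$ and supported near $W$, and $a_0>0$ is small enough for the Morawetz bound to apply. Let $z_0$ be a real zero of $\operatorname{Ai}'$, so that $\operatorname{Ai}(z_0)\ne0$. For large $k$, put
$$\tau=(a_0k^2)^{1/3},\qquad \xi_0=(k^2+z_0\tau^2)^{1/2},\qquad \mathcal D=-\tau^{-2}(2i\xi_0\partial_1+\Delta_{x'}).$$
Fix a nonzero $b\in C_c^\infty(\Gamma_0)$. Then $\mathcal D^lb=O(k^{-l/3})$. Fix a cutoff $\chi(y)$, equal to $1$ near $0$, such that $b\chi$ is supported in $W$. Define
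$$u_0=e^{i\xi_0x_1}\chi(y)\sum_{l=0}^3\frac1{l!}\operatorname{Ai}^{(l)}(z)\,\mathcal D^lb,\qquad z=z_0+\tau|y| .$$

In $W\setminus\Gamma_0$, conjugation by $e^{i\xi_0x_1}$ turns $\Delta+k^2n$ into $\tau^2(\partial_z^2-z-\mathcal D)$. Since $(\partial_z^2-z)\operatorname{Ai}^{(l)}=l\operatorname{Ai}^{(l-1)}$, this operator maps the sum to
$$-\tfrac16\tau^2\operatorname{Ai}'''(z)\,\mathcal D^4b=O(1).$$
The terms containing derivatives of $\chi$ are exponentially small. So the residual $r=(\Delta+k^2n)u_0$, computed off $\Gamma_0$, satisfies $\|r\|\le C$.

Let $v=\mathcal Rr$. Then $\|v\|_{k,B}\le\beta^{-1}\|r\|/k\le C$. The function $u=u_0+v$ satisfies the assumptions of (18), with $j=-2\partial_yu_0|_{y=0+}$.

Because $\operatorname{Ai}'(z_0)=0$, the term $l=0$ does not contribute to $j$. Hence
$$\|j\|_{\Gamma_0}\le C\tau k^{-1/3}\le Ck^{1/3},\qquad \|u\|_{\Gamma_0}\ge|\operatorname{Ai}(z_0)|\,\|b\|_{\Gamma_0}-Ck^{-1/3}\ge c .$$
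Finally, $n$ is real and $u=v$ near $\partial B$. Green's formula gives
$$\Phi=\operatorname{Im}\int_{\partial B}\bar v\,\partial_\nu v=-\operatorname{Im}\int r\bar v\le C/k .$$
Now (18) yields $\sigma\le Ck^{-2/3}$ and $\alpha\le Ck^{-4/3}$.

### 7.2 The homogeneous medium

Let $\chi\in C_c^\infty(\Gamma_0)$ equal $1$ near $0$. For $M_0\le M\le k$, with $M_0$ a large constant, set
$$j=M^{(d-1)/4}\,e^{i(k+M)x_1-M|x'|^2}\chi(x').$$
Then $\|j\|_{\Gamma_0}\le C$ and, uniformly in $\xi\in\mathbb R^{d-1}$,
$$\hat j(\xi)=\pi^{(d-1)/2}M^{-(d-1)/4}\,e^{-|\xi-(k+M)e_1|^2/(4M)}+O(e^{-cM}).$$

Let $u$ be the outgoing single-layer potential of $j$. The Fourier formula for a planar single layer gives
$$\int_{\Gamma_0}u\bar j=(2\pi)^{1-d}\int\frac{|\hat j(\xi)|^2}{2\lambda(\xi)}\,d\xi,\qquad \lambda(\xi)=\begin{cases}\sqrt{|\xi|^2-k^2},&|\xi|>k,\\ -i\sqrt{k^2-|\xi|^2},&|\xi|<k.\end{cases}$$

On the ball $|\xi-(k+M)e_1|\le\sqrt M$ we have $0<\lambda\le C\sqrt{kM}$, and the integral of $|\hat j|^2$ over this ball is at least $c$. So the real part of $\int_{\Gamma_0}u\bar j$ is at least $c(kM)^{-1/2}$. By the Cauchy–Schwarz inequality, $\|u\|_{\Gamma_0}^2\ge c/(kM)$.

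The imaginary part equals $\Phi$ and comes only from $|\xi|<k$, where $|\hat j|\le Ce^{-cM}$. Thus $\Phi\le Ck^{d-2}e^{-cM}$. By (18),
$$\sigma\le C\sqrt{M/k},\qquad \alpha\le C\,\frac Mk\big(1+k^{d-1}e^{-cM}\big).$$
Take $M=M_0$ in the first bound, and take $M$ to be a large multiple of $\log k$ in the second. ∎
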